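# A convergent cavity closure for the continuous time dynamics of discrete spin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cavity Master Equation closes the master equation of interacting spins on tree-like graphs, but its error is not controlled. We replace it by a sequence of finite, closed cavity equations and prove that they converge to the exact dynamics. For arbitrary bounded flip rates and degrees at most $d$, level $n$ has at most $2\cdot20^n$ nonnegative unknowns per directed edge. It gives the single-site marginals on $[0,T]$ with error at most $(10d^2T/n)^n$, together with a computable error bar. There is no condition on temperature or disorder. Accuracy $\varepsilon$ costs $e^{O(\nu)}$ operations per site, where $\nu=T+\ln(1/\varepsilon)/\ln[e+\ln(1/\varepsilon)/T]$. At fixed time this grows more slowly than any power of $1/\varepsilon$. For a single marginal, we prove that no deterministic method does better in the worst case, up to the constant in the exponent. Convergence also holds on Erdős–Rényi graphs, including the Viana–Bray model at low temperature.

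## I. Introduction

Spins on sparse random graphs serve as models of disordered magnets, neural networks, epidemics and local search algorithms. Their equilibrium is studied with the cavity method, which is exact on trees and needs one number per directed edge. Away from equilibrium the same tree structure is available, but the messages become probabilities of entire histories. The difficulty is to represent them by finitely many numbers.

In discrete time a history is a finite string. The dynamic cavity equations are then a finite exact recursion, with a cost exponential in the number of steps [1,2]. They simplify when the dynamics is unidirectional [3]. Otherwise the messages can be compressed into matrix products, with the accuracy monitored numerically [4,5].

In continuous time even a short history has infinitely many degrees of freedom. Aurell, Del Ferraro, Domínguez and Mulet [6] used a Markov assumption and a factorization to reduce the cavity equations to the Cavity Master Equation (CME). It agrees well with simulations of ferromagnets and fails for the Viana–Bray spin glass at low temperature. Later work produced hierarchies and improved closures [7–9], also assessed by simulation. Ref. [8] finds that the failure for spin glasses persists, and points to the representation of histories as an open problem.

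Exact continuous time descriptions are known in the form of local-field equations [10] and of cavity equations for path measures [11]. These are infinite dimensional. They reduce to finitely many differential equations when the single-site transitions are acyclic [12], which excludes spins that flip back and forth. To our knowledge, no finite closure has been shown to converge at a quantitative rate for general spin-flip dynamics.

The controlled alternatives are costly at high accuracy. Monte Carlo sampling needs of order $\varepsilon^{-2}$ runs. A time step of order $\varepsilon$ makes the exact discrete time recursion exponential in $1/\varepsilon$. In the related problem of quantum dynamics on bounded-degree graphs, cluster expansions give a cost polynomial in $1/\varepsilon$, with a degree exponential in $T$ [13]. Subpolynomial costs have been reached on chains [14], by methods that rely on the one-dimensional geometry.

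Here we construct a closure that converges factorially on tree-like graphs, and we determine the optimal deterministic cost of a marginal. The construction uses several classical ideas:

- uniformization [15];
- Harris's observation that few updates are linked within a short time window [16];
- counting the time orderings of a tree recursively [17];
- reading an error bound from discarded probability, as in finite state projection [18].

Truncating clusters to obtain a tensor network is also familiar from quantum lattice systems [19]. The new ingredient is an exact expansion of the continuous time cavity message with *nonnegative* coefficients, indexed by finite words and obeying a closed recursion. Truncating it only removes an event of small probability, so errors are not amplified from one edge to the next.

Section II states the equations and the results. Sections III–V derive the closure and bound its error. Section VI compares it with exact solutions. Section VII treats Erdős–Rényi graphs and proves optimality.

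## II. The Model Dynamics

Consider $N$ spins $\sigma_i=\pm1$ on a graph. Spin $i$ flips at a rate $r_i(\sigma_i,\sigma_{\partial i})$ that depends on itself and on its neighbours $\partial i$. We choose the unit of time so that $0\le r_i\le1$. With $F_i$ the flip of spin $i$,

$$\frac{dP(\underline\sigma)}{dt}=\sum_i\big[r_i(F_i\underline\sigma)P(F_i\underline\sigma)-r_i(\underline\sigma)P(\underline\sigma)\big].\tag{1}$$

The initial spins are independent, with laws $p_i^0$ that may be deterministic. The main example is Glauber's rule [20],

$$r_i=\tfrac12\Big[1-\sigma_i\tanh\beta\Big(h_i+\sum_{k\in\partial i}J_{ik}\sigma_k\Big)\Big],\tag{2}$$

but we assume neither detailed balance nor symmetric couplings.

The equation for the marginal $P_i(\sigma_i,t)$ involves the joint law of $\sigma_i$ and $\sigma_{\partial i}$. Ref. [6] approximates this law by $P_i(\sigma_i)\prod_kp(\sigma_k|\sigma_i)$ and evolves the factors with the CME,

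$$\dot p(\sigma_i|\sigma_j)=-\sum_{\sigma_{\partial i\setminus j}}\Big[r_i(\sigma_i,\sigma_{\partial i})\,p(\sigma_i|\sigma_j)\prod_{k\in\partial i\setminus j}p(\sigma_k|\sigma_i)-(\sigma_i\to-\sigma_i)\Big].\tag{3}$$

We now give the equations that replace (3).

### A. The closure

Fix a final time $T$ and a level $n\ge1$. Divide $(0,T]$ into $B$ windows $I_b=((b-1)\omega,b\omega]$ of width $\omega=T/B$. Define the update kernel

$$w_i(-z|z;\sigma_{\partial i})=r_i(z,\sigma_{\partial i}),\qquad w_i(z|z;\sigma_{\partial i})=1-r_i(z,\sigma_{\partial i}).$$

We call an attempted update of a spin a *ring*.

An **edge word** $W$ for $i\to j$ consists of a sign $x_0$, the initial value of $\sigma_j$, and of $B$ possibly empty strings, one per window. There are two kinds of letters.

- A *read letter* $[y,x]$, with $y,x=\pm1$, means that $j$ sees $\sigma_i=y$ and then takes the value $x$.
- A *dot* $\bullet$ stands for an unobserved ring on the side of $i$.

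A **star word** $U$ for $i\to j$ consists of signs $x_0,z_0$, the initial values of $\sigma_j,\sigma_i$, and of $B$ strings. There are three kinds of letters.

- Read letters $[y,x]$ are as above.
- A *ring letter* $\langle z;\mathbf y\rangle$, with $\mathbf y=(y^k)_{k\in\partial i\setminus j}$, means that $i$ sees the values $y^k$ and takes the value $z$.
- A *labelled dot* $\bullet_k$, with $k\in\partial i\setminus j$, stands for an unobserved ring on the side of $k$.

We write $|W|$ and $|U|$ for the total number of letters. A star word determines the following edge words.

- $U_k$, for $k\to i$, has sign $z_0$. Each $\langle z;\mathbf y\rangle$ becomes $[y^k,z]$, each $\bullet_k$ becomes $\bullet$, and all other letters are deleted.
- $\widehat U$, for $i\to j$, has sign $x_0$. Strings with no read letter are emptied. In the other strings, every ring letter and labelled dot becomes $\bullet$.

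To compute the weight $A_{i\to j}(U)$, start from $e^{-T}p_i^0(z_0)$ and read $U$ from left to right. Keep current values $x,z$, initially $x_0,z_0$.

- A letter $[y,x']$ contributes the factor $\delta_{yz}$ and resets $x$ to $x'$.
- A letter $\langle z';\mathbf y\rangle$ contributes $w_i(z'|z;x,\mathbf y)$ and resets $z$ to $z'$.
- Each string of length $\ell$ with no read letter contributes a further factor $\omega^\ell/\ell!$.

For example, with two windows and $\partial i\setminus j=\{k\}$, take

$$U=\big(x_0,z_0;\ \bullet_k\,\langle z_1;y_1\rangle\,[y,x]\ \big|\ \langle z_2;y_2\rangle\,\bullet_k\big).$$

Then $\widehat U=(x_0;\ \bullet\bullet[y,x]\ |\ \emptyset)$ and $U_k=(z_0;\ \bullet[y_1,z_1]\ |\ [y_2,z_2]\,\bullet)$. The weight is $e^{-T}p_i^0(z_0)\,w_i(z_1|z_0;x_0,y_1)\,\delta_{yz_1}\,w_i(z_2|z_1;x,y_2)\,\omega^2/2$.

The closed cavity equation is

$$\boxed{\ \psi^{\rho+1}_{i\to j}(W)=\sum_{U:\ \widehat U=W,\ |U|\le n}A_{i\to j}(U)\prod_{k\in\partial i\setminus j}\psi^{\rho}_{k\to i}(U_k)\ }\tag{4}$$

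Only edge words with at most $n$ letters enter it. The iteration starts from $\psi^0_{k\to i}(W)=0$ if $W$ contains a dot, and otherwise from

$$\psi^0_{k\to i}(W)=\sum_\sigma p_k^0(\sigma)\prod_{[y,x]\in W}\delta_{y\sigma}.\tag{5}$$

To obtain the marginal of a site $o$, give it a fictitious neighbour $*$ on which $r_o$ does not depend. Compute $\psi^n_{o\to*}$ from the messages $\psi^{n-1}_{k\to o}$ by (4). For $t\in I_b$, set

$$P^{(n)}_o(\sigma,t)=\sum_{\kappa,\kappa'\ge0}\psi^n_{o\to*}(W_{\kappa\kappa'})\,\frac{(t-(b-1)\omega)^\kappa}{\kappa!}\,\frac{(b\omega-t)^{\kappa'}}{\kappa'!}.\tag{6}$$

Here $W_{\kappa\kappa'}$ has sign $+$, its $b$-th string is $\bullet^\kappa[\sigma,+]\,\bullet^{\kappa'}$, and its other strings are empty.

### B. The results

For $0<\varepsilon<1$, put

$$\Lambda=\ln\frac1\varepsilon,\qquad \nu=T+\frac{\Lambda}{\ln(e+\Lambda/T)}.$$

**Theorem 1.** Suppose that the sites within distance $n$ of $o$ induce a tree, and let $N_n$ of them be at distance exactly $n$. Define

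$$\Delta=1-\sum_\sigma P_o^{(n)}(\sigma,t),\qquad \eta=N_n\frac{T^{n+1}}{(n+1)!}.$$

(a) For any $B$, the number $\Delta$ lies in $[0,1]$ and does not depend on $t$. For all $\sigma$ and $t\in(0,T]$,

$$-\eta\le P_o(\sigma,t)-P_o^{(n)}(\sigma,t)\le\Delta+\eta.\tag{7}$$

(b) If all degrees are at most $d$, where $d\ge2$, and $B=n$, then

$$\big|P_o(\sigma,t)-P_o^{(n)}(\sigma,t)\big|\le\Big(\frac{10d^2T}{n}\Big)^n.\tag{8}$$

(c) In case (b), each message has at most $2\cdot20^n$ entries, and the level $n=\lceil28d^2\nu\rceil$ has error at most $\varepsilon$. For $T\ge1$, this level needs $e^{O(\nu)}$ arithmetic operations for one site and $Ne^{O(\nu)}$ for all sites. The constants depend only on $d$.

The hypothesis holds at every site of a tree. For fixed $n$, it holds at all but a vanishing fraction of the sites of a large random regular graph. At fixed $T$ we have $e^{O(\nu)}=\varepsilon^{-O(1/\ln\ln(1/\varepsilon))}$, which is asymptotically smaller than the cost of Monte Carlo sampling.

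**Theorem 2.** Let $T\ge1$ and $\varepsilon<1/8$. Consider algorithms that receive a tree of degree at most 3, the rates and an initial configuration, and return $P_o(+,T)$ within $\varepsilon$. There is a constant $c_0>0$ such that every deterministic algorithm reads at least $\frac13\,2^{\lfloor c_0\nu\rfloor}$ initial spins on some input.

If $\Lambda\ge4T$, the bound already holds for the Glauber ferromagnet at any fixed $0<\beta J<\infty$, with $c_0$ depending on $\beta J$. In this regime it also holds for the expected number of spins read by a randomized algorithm that succeeds with probability $2/3$.

The worst-case deterministic cost of a marginal on trees of bounded degree $d\ge3$ is therefore $e^{\Theta(\nu)}$.

## III. Random Point Processes

Give each site an independent Poisson clock of rate one. When the clock of $i$ rings, use an independent uniform random number, called a coin, to draw the new spin from $w_i$. This generates the dynamics (1). The point process in [6] consists of the actual flips. We use the rings instead, because their law does not depend on the spins.

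Root the ball of radius $n$ at $o$, and call the sites at distance less than $n$ *active*. The *frozen system* is the dynamics on this ball with the clocks at distance $n$ removed.

**Lemma 1.** The original and frozen systems can be coupled so that their spins at $o$ agree throughout $[0,T]$, except with probability at most $\eta$.

*Proof.* Use the same initial spins, clocks and coins. The first disagreement at any site occurs at one of its rings. At an active site, it also requires an earlier disagreement at a neighbour.

Follow these first disagreements backwards from $o$. Their times strictly decrease, so they form a self-avoiding path, which can be continued until it reaches distance $n$. The ball is a tree, so there are $N_n$ such paths. The $n+1$ sites of a given path ring in the required order before $T$ with probability at most $T^{n+1}/(n+1)!$. ∎

From now on we work in the frozen system. For each site $v$ and window $I_b$, define a set of ring times $S_v^b$, starting from the leaves. It is empty if $v$ does not ring in $I_b$. Otherwise

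$$S_v^b=\{\text{rings of }v\text{ in }I_b\}\ \cup\bigcup_{k\text{ child of }v}S_k^b.\tag{9}$$

The *load* of an active site is

$$L_v=a_v+\sum_{b=1}^B|S_v^b|,\tag{10}$$

where $a_v$ is the number of rings of its parent in $(0,T]$. At the root we set $a_o=1$, for the single observation in (6).

**Lemma 2.** If every active site has at most $d$ children, with $d\ge2$, and $B\ge4dT$, then every active $v$ satisfies

$$\Pr(L_v>n)\le e^{5B/(4d)}\Big(\frac{4dT}{B}\Big)^n.\tag{11}$$

*Proof.* Let $\lambda=B/(4dT)\ge1$, so that $\omega\lambda=1/(4d)$. Put $\varphi_v=\mathbb E\,\lambda^{|S_v^b|}$. A frozen site has $\varphi_v=1$. For an active site, (9) gives

$$\varphi_v=e^{-\omega}+e^{-\omega}(e^{\omega\lambda}-1)\prod_k\varphi_k .$$

If all children have $\varphi_k\le1+1/d$, their product is at most $e$. Using $e^x-1\le xe^x$ and $\omega\lambda\le1/8$,

$$\varphi_v\le1+\frac{e^{9/8}}{4d}\le1+\frac1d .$$

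By induction this bound holds at every site.

Different windows are independent. For $v\ne o$, the variable $a_v$ is Poisson with mean $T$ and is independent of the sets $S_v^b$. Hence

$$\mathbb E\,\lambda^{L_v}\le e^{T\lambda}(1+1/d)^B\le e^{5B/(4d)}.$$

At the root, $\mathbb E\,\lambda^{L_o}\le\lambda e^{B/d}$. In both cases (11) follows from $\Pr(L_v\ge n+1)\le\lambda^{-n-1}\,\mathbb E\,\lambda^{L_v}$. ∎

## IV. Dynamic Message Passing Equations

Let $j$ be the parent of $v$, with $j=*$ for the root. The *branch* of $v$ consists of $v$ and its descendants. A *protocol* is a list

$$\pi=(x_0;\ s_1,x_1;\ \dots;\ s_a,x_a),\qquad 0<s_1<\dots<s_a\le T.$$

It imposes on $\sigma_j$ the history $x(t)$ that starts at $x_0$ and takes the value $x_l$ at time $s_l$. We write $\Pr_\pi$ for the law of the branch driven by this history. The cavity message is

$$\Pr_\pi\big(\sigma_v(s_l)=y_l\text{ for all }l\big).$$

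With a single time $s_1=t$, it is the probability of $\sigma_v(t)$ given a constant history of $j$. The CME keeps only one-time probabilities of this kind.

Let $v$ be active, and condition on its ring times $u=(u_1<\dots<u_m)$. Fix its successive values $z_0,\dots,z_m$, and the values $\mathbf y_l=(y_l^k)_k$ that its children have at time $u_l$. These data define a protocol $\pi'=(z_0;u_1,z_1;\dots;u_m,z_m)$ for each child. For any events $E_k$ determined by the clocks in the branch of $k$,

$$\begin{aligned}&\Pr_\pi\Big(\text{the values are }(z_l),(\mathbf y_l),\ \text{and all }E_k\text{ occur}\ \Big|\ u\Big)\\&\qquad=p_v^0(z_0)\prod_{l=1}^m w_v\big(z_l\,|\,z_{l-1};x(u_l),\mathbf y_l\big)\ \prod_k\Pr_{\pi'}\big(\sigma_k(u_l)=y_l^k\text{ for all }l,\ E_k\big).\end{aligned}\tag{12}$$

To prove this, consider the following events.

1. The initial spin of $v$ is $z_0$, and for each $l$ its $l$-th coin produces $z_l$ from the inputs $z_{l-1},x(u_l),\mathbf y_l$.
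2. For each child $k$: the branch of $k$, driven by $\pi'$, shows $y_l^k$ at every $u_l$, and $E_k$ occurs.

Given $u$, these events depend on disjoint sets of independent variables. The probability of their intersection is thus the right side of (12).

Their intersection is also the event on the left. Indeed, suppose that $v$ has followed $\pi'$ up to time $u_l$. Then each child branch has evolved exactly as if driven by $\pi'$. Almost surely no other clock rings at $u_l$, so the two descriptions impose the same conditions at that time. Induction on $l$ completes the proof.

The ring times $u$ have density $e^{-T}$ on the ordered simplex, for every $m$. Integrating (12) with trivial events $E_k$ gives the dynamic cavity equation of [1,2,6], written in terms of rings. It still has continuous time arguments. We remove them next.

## V. The closed cavity equation

For a branch driven by $\pi$, set $a_v=a$ in (10). Let $G_v$ be the event that every active site of the branch has load at most $n$. Define the set of *hidden times*

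$$H_v=\bigcup_{b:\ I_b\text{ contains some }s_l}S_v^b .$$

The event $G_v$ and the set $H_v$ depend only on the clocks and on the times $s_l$. The key fact is that the density of $H_v$ depends on the times only through their order and their windows.

**Lemma 3.** Let $v$ be at distance $n-\rho$ from $o$. For every protocol $\pi$, all signs $y_1,\dots,y_a$ and every $\kappa\ge0$,

$$\Pr_\pi\Big(G_v,\ \sigma_v(s_l)=y_l\text{ for all }l,\ H_v\in d\tau_1\cdots d\tau_\kappa\Big)=\psi^\rho_{v\to j}(W)\,d\tau_1\cdots d\tau_\kappa\tag{13}$$

on $0<\tau_1<\dots<\tau_\kappa<T$. The word $W$ has sign $x_0$. Its strings list, in time order, a letter $[y_l,x_l]$ for each $s_l$ and a dot for each $\tau$.

*Proof.* For $\rho=0$ the site is frozen. Then $H_v$ is empty, $G_v$ always holds, and (13) is (5).

Let $\rho\ge1$, and assume the lemma for the children of $v$. Apply (12) with $E_k$ the event that $G_k$ holds and $H_k\in d\tau^k$, where $G_k$ and $H_k$ refer to the protocol $\pi'$. Merge all the times $s$, $u$ and $\tau^k$ in increasing order. Write $[y_l,x_l]$ at $s_l$, $\langle z_l;\mathbf y_l\rangle$ at $u_l$, and $\bullet_k$ at each point of $\tau^k$. This produces a star word $U$, and the word belonging to child $k$ is $U_k$.

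By the induction hypothesis, the joint density of the labelled times $(u,(\tau^k)_k)$, on the event that these values and all $G_k$ occur, is

$$e^{-T}p_v^0(z_0)\prod_l w_v\big(z_l\,|\,z_{l-1};x(u_l),\mathbf y_l\big)\prod_k\psi^{\rho-1}_{k\to v}(U_k).\tag{14}$$

This expression depends only on $U$. Three steps remain.

*The observations.* The requirement $\sigma_v(s_l)=y_l$ says that each read letter agrees with the current value of $z$. This gives the factors $\delta_{yz}$ in $A_{v\to j}(U)$.

*The load.* The set $H_k\cap I_b$ equals $S_k^b$ if $v$ rings in $I_b$, and is empty otherwise. By (9), $S_v^b$ therefore consists exactly of the times of the ring letters and labelled dots in the $b$-th string. Hence $L_v=|U|$. Given all the $G_k$, the event $G_v$ is the condition $|U|\le n$.

*The hidden times.* In a window with no read letter, none of the times belongs to $H_v$, so we integrate them out. A prescribed string of length $\ell$ occupies an ordered simplex of volume $\omega^\ell/\ell!$, which is the remaining factor in $A_{v\to j}(U)$. In a window with a read letter, all ring letters and labelled dots give points of $H_v$. Forgetting their labels sums the densities of the possible labellings, with Jacobian one.

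The resulting word is $\widehat U$. Summing over all $U$ with $\widehat U=W$ and $|U|\le n$ gives the right side of (4). ∎

*Proof of Theorem 1.* (a) Apply Lemma 3 at the root with the protocol $(+;t,+)$, which does not affect the dynamics. Integrate over $\kappa$ hidden times before $t$ and $\kappa'$ after $t$, in the window containing $t$. The volumes are the factors in (6), so

$$P_o^{(n)}(\sigma,t)=\Pr\big(G_o,\ \sigma_o(t)=\sigma\big)\tag{15}$$

in the frozen system. The event $G_o$ does not depend on $t$, and $\Delta=1-\Pr(G_o)$. The marginal of the frozen system thus lies between $P_o^{(n)}$ and $P_o^{(n)}+\Delta$. Lemma 1 gives (7).

(b) If $n<4dT$, the right side of (8) exceeds one and there is nothing to prove. Otherwise Lemma 2 applies with $B=n$. Since $4e^{5/8}<8$, each load exceeds $n$ with probability at most $(8dT/n)^n$. There are at most $d^n$ active sites, and $N_n\le d^n$. Using $T\le n$ and $n!\ge(n/e)^n$,

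$$\Delta\le\Big(\frac{8d^2T}{n}\Big)^n,\qquad \eta\le\Big(\frac{edT}{n}\Big)^n.$$

The sum of these bounds is at most $(10d^2T/n)^n$.

(c) With an alphabet of size $M$, the number of ways to fill $B$ strings with at most $n$ letters in total is at most

$$M^n\binom{n+B}{n}.\tag{16}$$

Edge words have $M=5$, and star words have $M\le4+2^{d+1}+d\le2^{d+2}$. For $B=n$, including the initial signs, there are at most $2\cdot20^n$ edge words and $4\cdot2^{(d+4)n}$ star words.

One update of (4) runs through the star words and spends $O(dn)$ operations on each. One marginal needs at most $d^n$ updates, and all marginals need at most $ndN$. This is $e^{O(n)}$ operations per site.

Finally, put $\xi=\Lambda/T$ and $g=\xi/\ln(e+\xi)$, so that $\nu=T(1+g)$. From $\ln x\le\sqrt x$ we get $1+g\ge(1+\xi)/\sqrt{e+\xi}$. For $n\ge28d^2\nu$ it follows that

$$\frac{n}{10d^2T}\ge e(1+g)\ge\sqrt{e+\xi}.$$

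Hence $n\ln[n/(10d^2T)]\ge\tfrac12\,n\ln(e+\xi)\ge\Lambda$, and (8) is at most $\varepsilon$. ∎

The iteration only adds and multiplies nonnegative numbers, so it involves no cancellations. It also gives multi-time correlations. A root protocol with $a$ observation times yields the joint law of $\sigma_o$ at those times. The only change in the error estimate is a factor $\lambda^{a-1}$ in (11) at the root.

## VI. Comparison with known exact results

### A. An isolated spin

Take $B=1$ and a site with no neighbours. Summing over the ring letters in (4) gives

$$\psi(W_{\kappa\kappa'})=e^{-T}(p^0w^\kappa)(\sigma)\qquad\text{for }\kappa+\kappa'\le n-1.$$

As $n\to\infty$, the sum over $\kappa'$ in (6) tends to $e^{T-t}$. The marginal tends to $p^0e^{t(w-1)}$, which is the solution of (1). The missing mass $\Delta$ is the probability of at least $n$ rings, in agreement with (10).

### B. Ferromagnets with Glauber dynamics

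The CME is inexact even on a single edge. Take two spins with rates (2), no field and $\theta=\tanh\beta J\in(0,1)$, both starting at $+1$. Equation (1) gives $m(t)=e^{-(1-\theta)t}$.

Start (3) from $p(+|\pm)=1$. The conditional magnetization given a neighbour $x$ is then $e^{-t}+\theta x(1-e^{-t})$. The closure of [6] becomes

$$\dot m=-m+\theta e^{-t}+\theta^2(1-e^{-t})\,m .$$

Its solution differs from the exact one by $-\theta^2(1-\theta)t^3/6+O(t^4)$. At long times it decays at rate $1-\theta^2$ instead of $1-\theta$. The error of (6) on the same system tends to zero by Theorem 1.

For the Ising chain, Ref. [6] recovers Glauber's solution [20] in the limit of weak correlations. Theorem 1 with $d=2$ recovers it at every temperature, with error at most $(40T/n)^n$.

## VII. Random graphs and optimality

### A. Erdős–Rényi graphs

The numerical tests of [6] use Erdős–Rényi graphs, whose degrees are unbounded. For these graphs take $B=n^2$. For $\rho\ge1$, set to zero every message leaving a site of degree greater than $n$. By (16), the cost is $2^{O(n^2)}$ operations per site.

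**Corollary.** Let edges be present independently with probability $c/N$, where $c\ge1$. The rates $0\le r_i\le1$ and the initial laws may depend arbitrarily on the graph and on any quenched disorder. Then

$$\limsup_{N\to\infty}\ \mathbb E\,\frac1N\sum_o\ \sup_{\sigma,\ 0<t\le T}\big|P_o(\sigma,t)-P_o^{(n)}(\sigma,t)\big|\le\Big(\frac{31\,c\,(c+T)}{n}\Big)^n.\tag{17}$$

Here $P_o^{(n)}$ is taken to be zero if the ball of radius $n$ around $o$ is not a tree.

*Proof.* We may assume $n\ge\max(2,4T)$, since otherwise the bound exceeds one. The probability that the ball is not a tree vanishes as $N\to\infty$.

The expected number of self-avoiding paths of length $l$ from $o$ is at most $c^l$. Thus $\mathbb E N_n\le c^n$, and the expected number of active sites is at most $nc^n\le(2c)^n$.

Given such a path, its endpoint has at least $n$ further edges with probability at most $c^n/n!$. So some active site has degree above $n$ with probability at most $(2ec^2/n)^n$.

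In the remaining case, use (7) and Lemma 2 with $d=n$ and $B=n^2$. Each load exceeds $n$ with probability at most $(4e^{5/4}T/n)^n\le(14T/n)^n$. The mean contributions of $\Delta$ and $\eta$ are therefore at most $(28cT/n)^n$ and $(ecT/n)^n$. The three bounds sum to at most the right side of (17). ∎

This covers all three models tested in [6]: the ferromagnet, the random field Ising model and the Viana–Bray model. The mean errors of the magnetization and of the Edwards–Anderson parameter are at most two and four times (17). In particular, a convergent closure at finite times needs no replica symmetry breaking, even at spin glass temperatures.

### B. Proof of Theorem 2

We use a complete binary tree of depth $R$ rooted at $o$, and a sensitivity argument of the kind standard in query complexity [21]. Let $\xi$ and $g$ be as in Section V.

*Case $\Lambda\ge4T$.* Take the ferromagnet. At each ring, spin $i$ is set to $+$ with probability $q_i=\frac12[1+\tanh(\beta J\sum_k\sigma_k)]$. Let $\gamma\in(0,1]$ be the smallest increase of $q_i$ caused by raising one neighbour, over all configurations and all degrees up to 3.

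Compare the all-plus initial state with the state in which one leaf $v$ is flipped. Use common clocks, and set a spin to $+$ when its common coin falls below $q_i$. The two copies remain ordered. The probability $f_i(t)$ that they differ at $i$ is therefore the difference of their marginals, and

$$\dot f_i\ge-f_i+\gamma f_k\qquad\text{for each }k\in\partial i .$$

Starting from $f_v(t)\ge e^{-t}$ and integrating along the path to the root,

$$f_o(T)\ge e^{-T}\frac{(\gamma T)^R}{R!}\ge e^{-T}\Big(\frac{\gamma T}{R}\Big)^R,$$

where the last factor is one if $R=0$.

Choose $R=\lfloor\gamma\nu/4\rfloor$. Since $\xi\ge4$, we have $1\le g\le\xi$. Thus $R\le\gamma Tg/2$, and

$$R\ln\frac{R}{\gamma T}\le\frac{\gamma Tg}{2}\ln(e+\xi)\le\frac\Lambda2 .$$

Together with $T\le\Lambda/4$ and $\Lambda\ge4$, this gives $f_o(T)\ge e^{-3\Lambda/4}>2\varepsilon$.

No answer is correct for both inputs. Runs with the same random bits coincide unless they read $v$. An algorithm that succeeds with probability $2/3$ must therefore read $v$ with probability at least $1/3$ on the all-plus input. Summing over the leaves gives at least $2^R/3$ reads on average.

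*Case $\Lambda<4T$.* Now $\nu<5T$. Choose $R=\lfloor T/2\rfloor\ge\lfloor\nu/10\rfloor$. Let the leaves have rate zero, and let every other site copy a uniformly chosen child at each ring. This is rule (2) at zero temperature with one-way couplings.

Tracing $\sigma_o(T)$ backwards gives a walk that descends at rate one. Its mean time to reach the leaves is $R\le T/2$. By Markov's inequality it arrives within time $T$ with probability at least $1/2$, and the leaf it reaches is uniform.

Suppose a deterministic algorithm reads at most half of the leaves on the all-plus input. Flipping all unread leaves does not change its answer, but it lowers $P_o(+,T)$ by at least $1/4>2\varepsilon$. The algorithm must therefore read more than $2^{R-1}$ leaves.

Taking $c_0=\min(\gamma/4,1/10)$ completes the proof. ∎

## VIII. Conclusions

Equation (4) closes the continuous time cavity equations without the Markov and factorization assumptions of the CME. It converges factorially for arbitrary bounded rates, and its missing probability provides an error bar for each instance. On trees of bounded degree it attains the optimal deterministic cost $e^{\Theta(\nu)}$ of a marginal.

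The result has limits. The constants in (8) are large and have not been optimized, and we have not tested the equations numerically. The cost is exponential in time, so the CME and its refinements remain much cheaper for long runs. The subpolynomial cost is proved only for bounded degrees; on Erdős–Rényi graphs our bound is quasi-polynomial in $1/\varepsilon$. Finally, Theorem 2 concerns one marginal in the worst case. It leaves room for faster methods in homogeneous or rapidly relaxing systems.

## References

[1] I. Neri and D. Bollé, J. Stat. Mech. P08009 (2009).

[2] Y. Kanoria and A. Montanari, Ann. Appl. Probab. **21**, 1694 (2011).

[3] A. Y. Lokhov, M. Mézard and L. Zdeborová, arXiv:1407.1255.

[4] T. Barthel, C. De Bacco and S. Franz, Phys. Rev. E **97**, 010104 (2018).

[5] S. Crotti and A. Braunstein, arXiv:2303.17403.

[6] E. Aurell, G. Del Ferraro, E. Domínguez and R. Mulet, Phys. Rev. E **95**, 052119 (2017), arXiv:1607.06959.

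[7] D. Machado and R. Mulet, Phys. Rev. E **104**, 054303 (2021).

[8] E. Aurell, D. Machado Perez and R. Mulet, arXiv:2211.09692.

[9] D. Machado, R. Mulet and F. Ricci-Tersenghi, arXiv:2307.00882.

[10] A. Ganguly and K. Ramanan, arXiv:2210.09253; K. Ramanan, arXiv:2401.00082.

[11] F. L. Metz and I. Pérez Castillo, arXiv:2606.08689.

[12] J. Cocomello, M. Davydov and K. Ramanan, arXiv:2502.05156.

[13] D. S. Wild and Á. M. Alhambra, PRX Quantum **4**, 020340 (2023).

[14] H. Mackay, D. Kim, T. V. Vu and T. Kuwahara, arXiv:2609.27497.

[15] A. Jensen, Skand. Aktuarietidskr. **36**, 87 (1953).

[16] T. E. Harris, Adv. Math. **9**, 66 (1972).

[17] M. D. Atkinson, Order **7**, 23 (1990).

[18] B. Munsky and M. Khammash, J. Chem. Phys. **124**, 044104 (2006).

[19] A. Molnár, N. Schuch, F. Verstraete and J. I. Cirac, Phys. Rev. B **91**, 045138 (2015).

[20] R. J. Glauber, J. Math. Phys. **4**, 294 (1963).

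[21] N. Nisan, SIAM J. Comput. **20**, 999 (1991).
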